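\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{Local Limit Theorem and Wiener Sausage for a Brownian Particle in the Curl of the Gaussian Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Armstrong, Bou-Rabee and Kuusi \cite{ABK} proved a quenched invariance principle, with diffusivity of order $\sqrt{\log t}$, for a Brownian particle in a critically correlated incompressible drift. We prove the corresponding quenched local limit theorem in every dimension $d\geq 2$. It is uniform in the end point, and its rate is $(\log t)^{-\alpha}$ for any $\alpha<1/2$. For the curl of the planar Gaussian free field we identify the fluctuating part of the remainder, which is a Gaussian field of order exactly $(\log t)^{-1/2}$. We also show that the area of the Wiener sausage of this particle is almost surely asymptotic to $\sqrt{\pi}\,t/\sqrt{\log t}$. This is half of the area swept by a Brownian motion with the same diffusivity.
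\end{abstract}

\section{Introduction}

Diffusion in a frozen incompressible random flow is a basic model of turbulent transport. In the 1980s, renormalization group arguments \cite{AN,FFQSS,BCGL} predicted that the mean square displacement grows like $t\sqrt{\log t}$ when the stream function is logarithmically correlated. For the planar Gaussian free field, superdiffusivity was proved by T\'oth and Valk\'o \cite{TV}. The predicted order was obtained up to powers of $\log\log t$ in \cite{CHT}, and up to constants in \cite{CMOW}. Armstrong, Bou-Rabee and Kuusi \cite{ABK} then found the constant and proved a quenched invariance principle. We first describe the model.

\begin{definition}
Let $d\geq 2$ and $0<\nu\leq 1$. Let $k$ be a random field of antisymmetric matrices on $\R^d$, and put $f=\nabla\cdot k$. The Brownian particle in the drift $f$ is the solution of
\[
dX_t=f(X_t)\,dt+\sqrt{2\nu}\,dw_t ,
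\]
where $w$ is a standard Brownian motion independent of $k$.
\end{definition}

Its generator is $\mathcal L=\nu\Delta+f\cdot\nabla=\nabla\cdot(\nu I+k)\nabla$. We write $\mathbb P,\mathbb E$ for the randomness of the drift, and $\bP_x,\bE_x$ for that of the particle started from $x$ in a fixed drift. We make three basic assumptions.

\begin{enumerate}
\item[(i)] The field $k$ is locally $C^{1,1}$, and $\nabla k$ is stationary and has the same law as $-\nabla k$.

\item[(ii)] For $r\geq2$, with probability at least $1-C/r$, we have $|k-k(0)|+|f|\leq(\log r)^3$ on the ball $B(0,r)$.

\item[(iii)] There is $c_*>0$ with the following property, where $\sigma_r=(2c_*\log r)^{1/2}$. For every $\alpha\in(0,1/2)$ there are $\beta,C>0$ such that for $r\geq 2$, with probability at least $1-C\exp(-(\log r)^\beta/C)$, the solutions of
\[
-\mathcal Lu=h=-\sigma_r\Delta\bar u\ \text{ in }B(0,r),\qquad u=\bar u=0\ \text{ on }\partial B(0,r),
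\]
satisfy $\|u-\bar u\|_\infty\leq C(\log r)^{-\alpha}r^2\sigma_r^{-1}\|h\|_\infty$ for all bounded $h$.
\end{enumerate}

These hold for all the fields considered in \cite{ABK}. Indeed, (i) is part of their hypotheses, and (iii) is their Theorem B for the unit ball, rescaled. This theorem is the one deep result that we use. As for (ii), their field is a sum of stationary fields $j_n$, $n\geq0$, and the maximum of $|j_n|+3^n|\nabla j_n|$ on a cube of side $3^n$ exceeds $u\geq1$ with probability at most $e^{-u^2}$. A union bound, with $u=\log r$ if $3^n\leq 3r$ and $u=n$ otherwise, gives (ii).

The main example is the curl of the Gaussian free field,
\begin{equation}
d=2,\qquad f=\nabla^\perp(\varrho*\Phi), \label{gff}
\end{equation}
where $\Phi$ has covariance $-\frac1{2\pi}\log|x-y|$ and $\varrho$ is a smooth radial probability density supported in the unit disc. It is covered by \cite[Appendix A]{ABK} after a deterministic normalization which does not affect the form of (i)--(iii). Here $c_*=1/(4\pi)$.

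Let $p_t(x,y)$ be the transition density of $X$ in a fixed drift, and put
\[
D(t)=(c_*\log t)^{1/2},\qquad \gamma_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}.
\]
By \cite{ABK}, $p_t(0,\cdot)$ is close to $\gamma_{tD(t)}$ in the sense of weak convergence. We want to know whether this is true pointwise, what the error looks like, and how much of the plane the particle visits. To our knowledge these questions were open. Even the order of $p_t(0,0)$ seems not to have been determined: the general bound of Nash \cite{Nash} is too large by a factor $(\log t)^{d/4}$.

In random media one usually passes from the central to the local limit theorem through a parabolic Harnack inequality, as in \cite{BH}. For incompressible drifts this inequality is known when $k$ is bounded \cite{Osada} or of bounded mean oscillation \cite{SSSZ}, and it forces diffusive scaling. It therefore fails in its usual form here. The homogenization estimate (iii) is elliptic, so by itself it controls only averages of $p_t$ over time. Our main task is to remove this averaging for an operator which is far from self-adjoint.

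The plan is the following. Section \ref{Secprel} fixes the notation and describes the particle at an exponential time. In Section \ref{Secllt} we extend this description to complex frequencies and prove the local limit theorem. For (\ref{gff}) it gives, in particular,
\[
p_t(0,0)\sim\frac1{2\sqrt\pi\,t\sqrt{\log t}}\qquad\text{almost surely.}
\]
In Section \ref{Secrem} we compute the remainder term for (\ref{gff}), which shows that our rate is optimal. Section \ref{Secmean} treats the expected area of the sausage in the plane, together with hitting and occupation times. There the local limit theorem is inserted into a renewal equation. This is the method of Dvoretzky and Erd\H os \cite{DE}, which was extended to dependent steps by P\`ene \cite{Pene} and N\'andori \cite{Nandori}. The strong law for the area is proved in Section \ref{Secslln}, and Section \ref{Secfinal} contains some comments.

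\section{Preliminaries}
\label{Secprel}

\subsection{The reversed process}

By (ii), $f$ grows at most like a power of the logarithm, so $X$ does not explode. Let $P_t$ be its semigroup. As $\nabla\cdot f=0$, the adjoint of $\mathcal L$ is $\nu\Delta-f\cdot\nabla$. We call the diffusion with drift $-f$ the reversed process. Its transition density from $y$ to $x$ is $p_t(x,y)$, so $\int p_t(x,y)\,dx=1$. By (i), every estimate that we prove for $X$ holds with the same probability for the reversed process and for each translate of the drift.

The drift does not contribute to the derivative of $\|P_th\|_2^2$. This gives the energy inequality and, by the argument of \cite{Nash}, a bound on the density:
\begin{equation}
2\nu\int_0^\infty\|\nabla P_th\|_2^2\,dt\leq\|h\|_2^2,\qquad p_t(x,y)\leq C(d,\nu)\,t^{-d/2}. \label{nash}
\end{equation}
These standard facts are obtained first for the process killed outside a ball, and then by letting the radius grow.

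\subsection{Windows}

The letter $t$ denotes a large reference time. Given $\alpha\in(0,1/2)$, we write
\[
\ell=\log t,\quad D=D(t),\quad \delta=\ell^{-\alpha},\quad m=(\log\ell)^2,\quad \eta=e^{-\ell^2},\quad \rho_s=\ell^3\sqrt s .
\]
Note that $\eta$ is smaller than any power of $1/t$, and $e^{-cm}$ is smaller than any power of $1/\ell$. A bar over an operator means that $\mathcal L$ is replaced by $D\Delta$.

\begin{definition}
Events $\Omega_t$ are typical if $\mathbb P(\Omega_t^c)\leq C\exp(-\ell^\beta/C)$ for some $\beta,C>0$. An estimate holds in every window if for all $N\geq1$ and $\alpha\in(0,1/2)$ there are typical events on which it holds for all
\[
t\ell^{-N}\leq s\leq t\ell^N,\qquad |x|\leq\sqrt t\,\ell^N .
\]
\end{definition}

The intersection of $\ell^C$ translates of a typical event is typical. Constants may depend on $N$, $\alpha$ and the model. Since $N$ and $\alpha$ are arbitrary, we may apply earlier estimates in a larger window. For the same reason, an estimate with $Cm^C\delta$ in every window implies the same estimate with $\delta$. We use these remarks without further comment.

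\subsection{The particle at an exponential time}

For $\operatorname{Re}\lambda>0$ let $R_\lambda=\int_0^\infty e^{-\lambda u}P_u\,du$, and put $K_s=s^{-1}R_{1/s}$. Thus $K_s(x,\cdot)$ is the law of the particle at an independent exponential time of mean $s$. Let $\tau(x,r)$ be the exit time from $B(x,r)$.

\begin{lemma}
\label{Lexp}In every window,
\begin{eqnarray}
\|K_s(x,\cdot)-\bar K_s(x,\cdot)\|_1&\leq&\delta, \label{expTV}\\
\bE_x e^{-\tau(x,r)/s}&\leq&\exp\Big(1-\frac r{4m\sqrt{sD}}\Big),\qquad 0<r\leq\sqrt t\,\ell^N. \label{exit}
\end{eqnarray}
\end{lemma}

\begin{proof}
Consider the balls $B(z,r)$ for which $r\in[\sqrt t\,\ell^{-N},\sqrt t\,\ell^{N+1}]$ is a power of two, $z\in\frac r{2\sqrt d}\mathbb Z^d$ and $|z|\leq\sqrt t\,\ell^{N+2}$. There are at most $\ell^C$ of them, so typically the estimate of (iii) holds in all of them. Given $s$ and $x$, choose such a ball $B=B(z,r)$ with
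\[
m\sqrt{sD}\leq r<2m\sqrt{sD},\qquad |x-z|\leq r/4 .
\]
Let $G$ and $\bar G$ be the Green operators of $\mathcal L$ and $D\Delta$ in $B$, acting on bounded functions with the supremum norm. Since $\sigma_r/D=1+O(\log\ell/\ell)$ and $\|\bar G\|\leq r^2/D$, we have $\|G-\bar G\|\leq C\delta m^2s$.

Let $K_s^B$ be the kernel $K_s$ of the process killed on leaving $B$. The resolvent equation says that $I-K_s^B=(I+G/s)^{-1}$. Hence
\[
K_s^B-\bar K_s^B=s^{-1}(I-K_s^B)(G-\bar G)(I-\bar K_s^B),
\]
and this operator has norm at most $C\delta m^2$.

The positive measure $K_s(x,\cdot)-K_s^B(x,\cdot)$ has mass $1-K_s^B1(x)=\bE_xe^{-\tau_B/s}$, where $\tau_B$ is the exit time from $B$. For $D\Delta$ the corresponding mass is at most $Ce^{-cm}$. By the previous estimate, for $\mathcal L$ it is at most $C\delta m^2$. This proves (\ref{expTV}). As $B\subset B(x,4m\sqrt{sD})$, it also shows that
\[
\bE_x\exp\big(-\tau(x,4m\sqrt{sD})/s\big)\leq e^{-1}.
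\]
Iterating this with the strong Markov property, we get (\ref{exit}).
\end{proof}

By Markov's inequality, (\ref{exit}) gives in every window
\begin{equation}
\bP_x\big(\tau(x,m^2\sqrt{sD})\leq s\big)\leq e^{2-m/4}, \label{near}
\end{equation}
\begin{equation}
\bP_x\big(\tau(x,\rho_s)\leq s\big)\leq\eta,\qquad K_s\big(x,B(x,\rho_s)^c\big)\leq\eta . \label{far}
\end{equation}
The same bounds hold for the Brownian motion generated by $D\Delta$.

\section{Local limit theorem in all dimensions}
\label{Secllt}

We recover $P_s$ from its Laplace transform on the line $\operatorname{Re}\lambda=1/s$. Two estimates are needed. At frequencies up to $\ell^N/s$, the resolvent at $\lambda$ can be compared with the resolvent at $|\lambda|$, where Lemma \ref{Lexp} applies. Higher frequencies are removed by a crude analyticity bound, which loses only a fixed power of $\ell$. The two ranges overlap, and the inversion costs only a factor $\log\ell$. We then pass from the $L^1$ norm to the supremum norm with the help of the reversed process.

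\begin{theorem}
\label{Tllt}Let $d\geq2$, $\alpha\in(0,1/2)$ and $N\geq1$. There is a random time $T$, with $\mathbb P(T>t)\leq C\exp(-(\log t)^\beta/C)$ for some $\beta,C>0$, such that for all $t\geq T$ and $|x|\leq\sqrt t(\log t)^N$
\begin{eqnarray}
\int_{\R^d}\big|p_t(x,y)-\gamma_{tD(t)}(y-x)\big|\,dy&\leq&(\log t)^{-\alpha}, \label{llt1}\\
(tD(t))^{d/2}\sup_{y\in\R^d}\big|p_t(x,y)-\gamma_{tD(t)}(y-x)\big|&\leq&(\log t)^{-\alpha}. \label{llt2}
\end{eqnarray}
The same holds with $p_t(y,x)$ in place of $p_t(x,y)$.
\end{theorem}

\begin{lemma}
\label{Lcomplex}In every window, for $\lambda=1/s+i\xi$ with $|\xi|\leq\ell^N/s$ and for $\|h\|_\infty\leq1$,
\[
|R_\lambda h(x)-\bar R_\lambda h(x)|\leq\delta/|\lambda| .
\]
\end{lemma}

\begin{proof}
Put $a=1/|\lambda|$ and $\zeta=1-\lambda/|\lambda|$, so that $|\zeta|\leq2$. Let $u=|\lambda|R_\lambda h$ and $\bar u=|\lambda|\bar R_\lambda h$. Trivially $\|u\|_\infty\leq|\lambda|s\leq2\ell^N$. The resolvent equation reads
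\[
u=K_a(h+\zeta u),\qquad \bar u=\bar K_a(h+\zeta\bar u),
\]
and it also gives $(I-\zeta\bar K_a)^{-1}=I+\zeta|\lambda|\bar R_\lambda$. Therefore
\begin{equation}
u-\bar u=(I+\zeta|\lambda|\bar R_\lambda)v,\qquad v=(K_a-\bar K_a)(h+\zeta u). \label{defect}
\end{equation}

The operator $|\lambda|\bar R_\lambda$ is the convolution with $\kappa(z)=|\lambda|\int_0^\infty e^{-\lambda r}\gamma_{rD}(z)\,dr$. Rotate the path of integration to the ray $\arg r=-\frac12\arg\lambda$. On this ray $|e^{-\lambda r}|\leq e^{-|\lambda r|/\sqrt2}$ and $|\gamma_{rD}|\leq C\gamma_{\sqrt2|r|D}$. Hence, uniformly in $\lambda$,
\begin{equation}
\int|\kappa(z)|\Big(1+\frac{|z|}{\sqrt{aD}}\Big)dz\leq C. \label{kappa}
\end{equation}

Since Lemma \ref{Lexp} is not available in the whole space, we use a weighted norm:
\[
\omega(y)=1+|y-x|/\rho_a,\qquad \|v\|_\omega=\sup|v|/\omega .
\]
We have $\omega(y+z)\leq\omega(y)(1+|z|/\rho_a)$ and $\rho_a\geq\sqrt{aD}$. So (\ref{defect}) and (\ref{kappa}) yield $\|\bar u\|_\omega\leq C$ and $\|u-\bar u\|_\omega\leq C\|v\|_\omega$.

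If $|y-x|\leq\rho_a\ell^{N+1}$, then $(a,y)$ lies in a larger window. Splitting the integral defining $v(y)$ at distance $\rho_a$ from $y$, we get from (\ref{expTV}) and (\ref{far})
\[
|v(y)|\leq C\delta\,\omega(y)(1+\|u\|_\omega)+C\eta\ell^N .
\]
For all other $y$ we have $|v(y)|\leq C\ell^N\leq C\omega(y)/\ell$. Consequently
\[
\|u-\bar u\|_\omega\leq C\delta(1+\|u\|_\omega)\leq C\delta(1+\|u-\bar u\|_\omega).
\]
The left hand side is finite and $\delta\to0$, so it is at most $C\delta$. As $\omega(x)=1$, the lemma follows.
\end{proof}

\begin{lemma}
\label{Ltime}In every window, for $s/2\leq u\leq2s$,
\[
\|p_u(x,\cdot)-p_s(x,\cdot)\|_1\leq\ell^{2d+4}|u-s|/s+2\eta .
\]
\end{lemma}

\begin{proof}
Let $P_u^U$ and $p_u^U$ refer to the process killed outside $U=B(x,\rho_{2s})$. By (\ref{far}), $\|p_u(x,\cdot)-p_u^U(x,\cdot)\|_1\leq\eta$ for $u\leq2s$. The semigroup $P^U_u$ on $L^2(U)$ belongs to the form
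\[
\mathcal E(h,h)=\int_U\overline{\nabla h}\cdot\big(\nu I+k-k(0)\big)\nabla h,\qquad h\in H_0^1(U),
\]
where, in this formula only, the bar is complex conjugation. Since $U\subset B(0,t)$, assumption (ii) shows that typically $|\operatorname{Im}\mathcal E|\leq\Lambda\operatorname{Re}\mathcal E$ with $\Lambda=\ell^3/\nu$. Thus $P_u^U$ extends to a holomorphic semigroup of contractions in the sector $|\arg u|<\arctan(1/\Lambda)$; see \cite[Theorem IX.1.24]{Kato}. By Cauchy's formula, $\|\partial_uP_u^U\|_{L^2\to L^2}\leq C\Lambda/u$.

Now $p_u^U(x,\cdot)=(P^U_{u-s/4})^*p^U_{s/4}(x,\cdot)$, and $\|p^U_{s/4}(x,\cdot)\|_2\leq Cs^{-d/4}$ by (\ref{nash}). For $u\geq s/2$ we obtain
\[
\|\partial_up_u^U(x,\cdot)\|_1\leq C|U|^{1/2}\Lambda s^{-1-d/4}\leq C\ell^{3+3d/2}/s,
\]
and it remains to integrate in $u$.
\end{proof}

\begin{proposition}
\label{Pwindow}Let $\psi_s(x,y)=p_s(x,y)-\gamma_{sD}(y-x)$. In every window,
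\[
\|\psi_s(x,\cdot)\|_1\leq\delta,\qquad\|\psi_s(x,\cdot)\|_\infty\leq\delta(sD)^{-d/2}.
\]
\end{proposition}

\begin{proof}
\emph{The $L^1$ estimate.} Let $\|h\|_\infty\leq1$ and
\[
F(u)=e^{-u/s}\big(P_uh(x)-\bar P_uh(x)\big)\mathbf 1_{u>0}.
\]
Its Fourier transform at $\xi$ is $R_\lambda h(x)-\bar R_\lambda h(x)$, where $\lambda=1/s+i\xi$. Fix a Schwartz function $\varphi$ of integral one whose Fourier transform is supported in $[-1,1]$. Put $r=s\ell^{-2d-5}$ and $\varphi_r=r^{-1}\varphi(\cdot/r)$. Fourier inversion and Lemma \ref{Lcomplex} give
\[
|F*\varphi_r(s)|\leq C\int_{|\xi|\leq1/r}\frac{\delta\,d\xi}{|1/s+i\xi|}\leq C\delta\log\ell .
\]
By Lemma \ref{Ltime}, its obvious Gaussian analogue, and $|F|\leq2$, we have
\[
|F(u)-F(s)|\leq C\ell^{2d+4}|u-s|/s+2\eta
\]
for all real $u$. Hence $|F*\varphi_r(s)-F(s)|\leq C/\ell$. So $|F(s)|\leq C\delta\log\ell$ uniformly in $h$, which is the first estimate.

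\emph{An upper bound.} Let $M(s,x)=(sD)^{d/2}\sup_yp_s(x,y)$. By (\ref{nash}), $M\leq C\ell^{d/4}$ everywhere. The first estimate and (\ref{far}) imply, for all $y$,
\begin{equation}
(sD)^{d/2}\Big|\int\psi_s(x,z)p_s(z,y)\,dz\Big|\leq\delta\sup_{|z-x|\leq\rho_s}M(s,z)+C\eta\ell^{d/4}. \label{half}
\end{equation}
Also $\int\gamma_{sD}(z-x)p_s(z,y)\,dz\leq(sD)^{-d/2}$, because $p_s(\cdot,y)$ is a probability density. The Chapman--Kolmogorov equation now gives, in every window,
\[
M(2s,x)\leq C+C\delta\sup_{|z-x|\leq\rho_s}M(s,z).
\]
We apply this $d$ times with $\alpha=1/4$, starting from $M\leq C\ell^{d/4}$. It follows that $M\leq C$ in every window.

\emph{The uniform estimate.} We have
\[
\psi_{2s}(x,y)=\int\psi_s(x,z)p_s(z,y)\,dz+\int\gamma_{sD}(z-x)\psi_s(z,y)\,dz .
\]
By (\ref{half}), the first integral is $O(\delta(sD)^{-d/2})$. If $|y-x|\leq2\rho_s$, so is the second one, by the $L^1$ estimate for the reversed process started from $y$.

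Suppose that $|y-x|>2\rho_s$. To reach $B(x,\rho_s)$ from $y$, the reversed process must hit $\partial B(x,2\rho_s)$ and then move a distance $\rho_s$. By the strong Markov property and (\ref{far}),
\[
\int_{B(x,\rho_s)}|\psi_s(z,y)|\,dz\leq2\eta .
\]
Outside this ball $\gamma_{sD}(z-x)\leq\eta(sD)^{-d/2}$. So in this case the second integral is $O(\eta(sD)^{-d/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tllt}]
Apply Proposition \ref{Pwindow}, with larger $N$ and $\alpha$, to the process and to its reversal at the reference times $2^j$. For $2^j\leq t\leq2^{j+1}$, replacing $D(2^j)$ by $D(t)$ changes the left hand sides of (\ref{llt1}) and (\ref{llt2}) by $O(1/j)$. Let $T=2^J$, where $J$ is the first sufficiently large index from which on all the typical events occur. Its tail is as claimed, because $\sum_{j\geq n}\exp(-j^\beta/C)\leq C'\exp(-n^\beta/C')$.
\end{proof}

\section{Remainder term for the Gaussian free field}
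\label{Secrem}

In this section the drift is (\ref{gff}). It is argued heuristically in \cite{ABK} that resampling the largest scales should produce a homogenization error of order $\ell^{-1/2}$. We prove a precise pointwise version of this for the transition density.

Put $L=\sqrt{tD}$ and $f_L(z)=Lf(Lz)$. Then $q_s(x,y)=L^2p_{st}(Lx,Ly)$ is the kernel of the semigroup $Q_s$ generated by $D^{-1}(\nu\Delta+f_L\cdot\nabla)$. Let $(\cdot,\cdot)$ be the $L^2$ pairing and $\Pi$ the orthogonal projection onto divergence free fields. We may represent
\begin{equation}
f_L=\varrho_L*\Pi W,\qquad \varrho_L=L^2\varrho(L\,\cdot), \label{noise}
\end{equation}
where $W$ is an $\R^2$-valued white noise. Define
\[
Z_t(y)=\int_0^1\big(f_L,\gamma_s\nabla\gamma_{1-s}(\cdot-y)\big)\,ds,\qquad
V_y=\int_0^1\Pi\big(\gamma_s\nabla\gamma_{1-s}(\cdot-y)\big)\,ds .
\]
Since $\Pi$ annihilates gradients, the derivative may be moved to the factor with the larger time. Therefore
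\begin{equation}
\big\|\Pi\big(\gamma_s\nabla\gamma_{1-s}(\cdot-y)\big)\big\|_2\leq C\min(s,1-s)^{-1/2}. \label{born}
\end{equation}
Thus $V_y\in L^2$, and $Z_t$ is a centered Gaussian field whose covariance $(\varrho_L*V_y,\varrho_L*V_{y'})$ tends to $(V_y,V_{y'})$.

\begin{theorem}
\label{Trem}There are deterministic numbers $\theta_t$, with $\theta_t=1+O(\ell^{-\alpha})$ for every $\alpha<1/2$, such that for every $y\in\R^2$ and $\kappa<9/16$
\[
\big\|L^2p_t(0,Ly)-\gamma_{\theta_t}(y)-D^{-1}Z_t(y)\big\|_{L^2(\mathbb P)}=O(\ell^{-\kappa}).
\]
Consequently, the finite dimensional distributions of $D\big(L^2p_t(0,Ly)-\gamma_{\theta_t}(y)\big)$ converge to those of the centered Gaussian field with covariance $(V_y,V_{y'})$. Its variance is positive for $y\neq0$. In particular, (\ref{llt2}) is false for $\alpha=1/2$.
\end{theorem}

\begin{proof}
We call a quantity negligible if it is smaller than every power of $1/\ell$. By Proposition \ref{Pwindow} and (\ref{near}), typically the following hold for $|x|\leq\ell^2$ and $\ell^{-2}\leq s\leq1$, both for the rescaled process and for its reversal:
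\begin{equation}
\|q_s(x,\cdot)-\gamma_s(\cdot-x)\|_1\leq\delta,\qquad\|q_s(x,\cdot)-\gamma_s(\cdot-x)\|_\infty\leq\delta/s, \label{resc}
\end{equation}
and the probability of leaving $B(x,m^2\sqrt s)$ before time $s$ is negligible. By (\ref{nash}), all the quantities estimated on this event below are bounded in every drift by a power of $\ell$. So its complement contributes negligibly to their moments.

Put $n=\lfloor\ell^{1/8}\rfloor$ and $\varepsilon=1/n$, and take $\alpha$ close to $1/2$. Let
\[
A=Q_\varepsilon,\qquad\bar A=e^{\varepsilon\Delta},\qquad\Gamma=A-\bar A .
\]
We identify operators with their kernels.

\emph{Step 1: the mean.} We have the identity
\[
A^n=\bar A^n+\sum_{i+j=n-1}\bar A^i\Gamma\bar A^j+\sum_{i+j+l=n-2}\bar A^i\Gamma A^j\Gamma\bar A^l .
\]
Since $A^j$ is a contraction of $L^\infty$, (\ref{resc}) shows that each term of the last sum, evaluated at $(0,y)$, is typically at most
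\[
\|(\bar A^i\Gamma)(0,\cdot)\|_1\,\|(\Gamma\bar A^l)(\cdot,y)\|_\infty\leq Cn\delta^2 .
\]
Here the second factor is estimated with the reversed process, and the Gaussian weight of the points outside $B(0,\ell^2)$ is negligible.

By stationarity and isotropy, $\mathbb E\Gamma$ is the convolution with a radial function $\psi$. It commutes with $\bar A$, so
\[
\mathbb Eq_1(0,y)=\gamma_1(y)+n\,\psi*\gamma_{1-\varepsilon}(y)+O(n^3\delta^2).
\]
We have $\int\psi=0$ and $\|\psi\|_1\leq2\delta$, and the integral of $|\psi|$ outside $B=B(0,m^2\sqrt\varepsilon)$ is negligible. Expand $\gamma_{1-\varepsilon}$ around $y$ with a fourth order remainder. The odd terms vanish by symmetry, and we get
\[
n\,\psi*\gamma_{1-\varepsilon}(y)=\mu\,\Delta\gamma_{1-\varepsilon}(y)+O(m^8\delta\varepsilon),\qquad
\mu=\frac n4\int_B|z|^2\psi(z)\,dz=O(m^4\delta).
\]
Set $\theta_t=1+\mu$, which depends neither on $y$ nor on $\alpha$. Since $\partial_s\gamma_s=\Delta\gamma_s$,
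\begin{equation}
\mathbb Eq_1(0,y)=\gamma_{\theta_t}(y)+O(m^8\delta\varepsilon+n^3\delta^2). \label{step1}
\end{equation}

\emph{Step 2: smoothing the end points.} Let $\phi=\gamma_\varepsilon$, $\chi=\gamma_\varepsilon(\cdot-y)$, $s_1=1-2\varepsilon$ and
\[
J=(\phi,Q_{s_1}\chi)=(\bar AA^{n-2}\bar A)(0,y).
\]
Then
\[
q_1(0,y)-J=(\Gamma A^{n-1})(0,y)+(\bar AA^{n-2}\Gamma)(0,y).
\]
Typically, by (\ref{resc}), $A^{n-1}(z,y)=\gamma_{1-\varepsilon}(z-y)+O(\delta)$ uniformly in $z$. The function $\Gamma(0,\cdot)$ has integral zero and $L^1$ norm at most $\delta$, and its mass outside $B$ is negligible. So the first term is $O(\delta m^2\sqrt\varepsilon+\delta^2)$. The second term has the same bound, because $(\bar AA^{n-2})(0,z)=\gamma_{1-\varepsilon}(z)+O(\delta)$ and $\int\Gamma(z,y)\,dz=0$. Hence
\begin{equation}
\|q_1(0,y)-J\|_{L^2(\mathbb P)}\leq Cm^2\delta\sqrt\varepsilon . \label{step2}
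\end{equation}

\emph{Step 3: the fluctuation.} We differentiate $J$ with respect to the noise, as is customary in the fluctuation theory of homogenization (see, for instance, \cite{GM}). Put $u_s=Q_s\chi$ and $v_s=Q_s^*\phi$. The maximum principle and the rescaled energy inequality give, in every drift,
\begin{equation}
\|u_s\|_\infty,\|v_s\|_\infty\leq n,\qquad\int_0^{s_1}\big(\|\nabla u_s\|_2^2+\|\nabla v_s\|_2^2\big)\,ds\leq CDn . \label{energy}
\end{equation}

Shifting $W$ in (\ref{noise}) by $h\in L^2$ adds to $f_L$ the smooth, bounded, divergence free field $b=\varrho_L*\Pi h$, and $\|b\|_2\leq\|h\|_2$. If $v^b$ denotes $v$ for the new drift, Duhamel's formula gives
\[
J(W+h)-J(W)=D^{-1}\int_0^{s_1}(v_s^b,\,b\cdot\nabla u_{s_1-s})\,ds .
\]
This holds for the killed processes, and passes to the whole plane by (\ref{energy}). It shows that $J$ is Lipschitz in $h$, with a deterministic constant. The same formula shows that $v_s^{rb}\to v_s$ in $L^2$ as $r\to0$. Thus $J$ belongs to the Gaussian Sobolev space \cite[Chapter 5]{Bog}, and its derivative is
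\[
D^{-1}\varrho_L*\Pi\int_0^{s_1}v_s\nabla u_{s_1-s}\,ds .
\]

Let $\bar u_s=\gamma_{\varepsilon+s}(\cdot-y)$, $\bar v_s=\gamma_{\varepsilon+s}$ and $Z'=\int_0^{s_1}(f_L,\bar v_s\nabla\bar u_{s_1-s})\,ds$. This is the integral defining $Z_t(y)$, restricted to $[\varepsilon,1-\varepsilon]$. By (\ref{born}), $\|Z_t(y)-Z'\|_{L^2(\mathbb P)}\leq C\sqrt\varepsilon$. The Gaussian Poincar\'e inequality yields
\[
\mathbb E\big(D(J-\mathbb EJ)-Z'\big)^2\leq\mathbb E\,I^2,\qquad
I=\int_0^{s_1}\big\|\Pi(v_s\nabla u_{s_1-s}-\bar v_s\nabla\bar u_{s_1-s})\big\|_2\,ds .
\]
We have no estimate showing that $\nabla u$ is close to $\nabla\bar u$. None is needed, because
\[
v\nabla u-\bar v\nabla\bar u=(v-\bar v)\nabla u-(u-\bar u)\nabla\bar v+\nabla\big(\bar v(u-\bar u)\big)
\]
and $\Pi$ annihilates the last term. By (\ref{energy}), the bound $\int\|\nabla\bar v_s\|_2^2\,ds\leq n$ and the Cauchy--Schwarz inequality,
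\[
I^2\leq CDn\int_0^{s_1}\big(\|u_s-\bar u_s\|_\infty^2+\|v_s-\bar v_s\|_\infty^2\big)\,ds .
\]

Let $s\geq\ell^{-2}$. For $|x|\leq\ell$, typically $|u_s(x)-\bar u_s(x)|\leq n\delta$ by (\ref{resc}). For $|x|>\ell$ both functions are negligible: $\chi$ is negligible outside $B(0,\ell/2)$, and to enter this ball the process must hit $\partial B(0,\ell)$ and then move a distance $\ell/2$. The same applies to $v$. For $s<\ell^{-2}$ we use the bound $n$. So typically $I^2\leq CDn^3\delta^2$, and
\begin{equation}
\|J-\mathbb EJ-D^{-1}Z_t(y)\|_{L^2(\mathbb P)}\leq Cn^{3/2}\delta D^{-1/2}+C\sqrt\varepsilon D^{-1}. \label{step3}
\end{equation}

\emph{Step 4: conclusion.} Adding (\ref{step1}), (\ref{step2}) and (\ref{step3}), the total error is
\[
O\big(m^8\ell^{-\alpha-1/16}+\ell^{3/8-2\alpha}\big).
\]
This is $O(\ell^{-\kappa})$ when $\alpha$ is close enough to $1/2$. Taking $\kappa>1/2$ gives the convergence in law. Finally, for $z\neq0,y$,
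\[
\operatorname{curl}V_y(z)=(y_1z_2-y_2z_1)\int_0^1\frac{\gamma_s(z)\gamma_{1-s}(z-y)}{4s(1-s)}\,ds ,
\]
so $V_y\neq0$ if $y\neq0$. A nondegenerate Gaussian variable is not confined to an interval of bounded length, which excludes (\ref{llt2}) with $\alpha=1/2$.
\end{proof}

\section{Visited area in two dimensions}
\label{Secmean}

From now on $d=2$, and the drift is any field satisfying (i)--(iii). Fix $r_0>0$, and let $B_z$ be the closed disc of radius $r_0$ around $z$. The sausage is $S_t=\bigcup_{u\leq t}B_{X_u}$, and $|S_t|$ is its area. If $H_z$ is the hitting time of $B_z$, then $S_t=\{z:H_z\leq t\}$. Put
\[
g(t)=\frac{\sqrt{\log t}}{2\pi\sqrt{c_*}},\qquad\text{so that}\qquad g'(t)=\gamma_{tD(t)}(0).
\]
We write $g=g(t)$ for the value at the reference time. Note that $gD=\ell/(2\pi)$.

\begin{theorem}
\label{Tmean}For almost every drift and every $\alpha<1/2$,
\[
\bE_0|S_t|=\frac{2\pi\sqrt{c_*}\,t}{\sqrt{\log t}}\big(1+O((\log t)^{-\alpha})\big).
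\]
\end{theorem}

For the strong law we also need to know how much of the sausage lies outside a given set. We therefore prove a little more.

\begin{proposition}
\label{Parea}Let $\alpha\in(0,1/2)$. On typical events, for all $|x|\leq\sqrt t\,\ell^4$, all $t/\ell\leq s\leq t$ and all Borel sets $A$,
\begin{eqnarray}
\bE_x\big[|S_s|;\ \tau(x,\rho_s)\leq s\big]&\leq&1, \label{area0}\\
\bE_x|S_s|&\leq&(1+C\delta)s/g, \label{area1}\\
\bE_x|S_s\setminus A|&\geq&(1-C\delta)s/g-C|A|\log\ell/\ell . \label{area2}
\end{eqnarray}
\end{proposition}

\begin{proof}
By (ii) with the radii $2^jt$, typically $|f(y)|\leq\log^3(2t+2|y|)$ for all $y$. The stochastic equation then gives $\sup_{u\leq t}|X_u|\leq t^2+C\sup_{u\leq t}|w_u|$. So $\bE_x|S_s|^2\leq Ct^8$, and (\ref{area0}) follows from (\ref{far}) and the Cauchy--Schwarz inequality.

Let $T(z)$ be the time of Theorem \ref{Tllt}, with $N=1$, for the drift $f(z+\cdot)$. Call $z$ good if $T(z)\leq t_0=\exp(\ell^{1/2-\alpha})$. Let $\mathcal B$ be the set of points of $\mathcal D=B(0,\sqrt t\,\ell^5)$ which are not good. By stationarity,
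\[
\mathbb E|\mathcal B|\leq Ct\ell^{10}\exp(-\ell^{\beta(1/2-\alpha)}/C).
\]
So typically $|\mathcal B|\leq t\ell^{-5}$.

Define
\[
U_u(x,z)=\frac1{\pi r_0^2}\int_0^u\bP_x(X_v\in B_z)\,dv,\qquad\text{so that}\qquad\int_{\R^2}U_u(x,z)\,dz=u .
\]
We claim that for good $z$
\begin{equation}
U_u(x',z)=g\,(1+O(\delta)),\qquad x'\in B_z,\quad t\ell^{-2}\leq u\leq t. \label{green}
\end{equation}
Indeed, by (\ref{nash}) the times $v\leq t_0$ contribute $O(\log t_0)=O(\delta g)$. For $v\geq t_0$ and $x',y\in B_z$, Theorem \ref{Tllt} gives $p_v(x',y)=g'(v)(1+O((\log v)^{-\alpha}))$. These times contribute $g(u)-g(t_0)+O(\ell^{1/2-\alpha})$, which proves (\ref{green}).

The strong Markov property gives the renewal equation
\[
U_u(x,z)=\bE_x\big[U_{u-H_z}(X_{H_z},z);\ H_z\leq u\big].
\]
We use it with $u=s$ and with $u=s+s/\ell$. As $U_u$ increases in $u$, (\ref{green}) implies that for good $z$ and every $x\in\R^2$
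\begin{equation}
(1-C\delta)\,U_s(x,z)\leq g\,\bP_x(H_z\leq s)\leq(1+C\delta)\,U_{s+s/\ell}(x,z). \label{renewal}
\end{equation}

Integrate the upper bound over the good points. The set $\mathcal B$ adds at most $|\mathcal B|$ to the area, and by (\ref{area0}) the complement of $\mathcal D$ adds at most $1$ to its expectation. This proves (\ref{area1}).

For (\ref{area2}), integrate the lower bound over $\mathcal D\setminus(A\cup\mathcal B)$. By (\ref{far}), the integral of $U_s(x,\cdot)$ outside $\mathcal D$ is at most $s\eta$. By Proposition \ref{Pwindow}, $p_v(x,\cdot)\leq C/(vD)$ for $s/\ell\leq v\leq s$. Hence
\[
\int_{A\cup\mathcal B}U_s(x,z)\,dz\leq\frac s\ell+C(|A|+|\mathcal B|)\frac{\log\ell}D .
\]
Subtracting these two terms from $s$ and dividing by $g$, we get (\ref{area2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmean}]
Let $t_i=\exp(\sqrt i)$. By the Borel--Cantelli lemma, almost surely the typical events occur at $t_i$ for all large $i$. Proposition \ref{Parea} with $s=t$ and $A=\emptyset$ gives the statement along this sequence. As $t_{i+1}/t_i=1+O(1/\log t_i)$, monotonicity gives it for all $t$.
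\end{proof}

The same estimates describe the visits to a single disc.

\begin{corollary}
\label{Chit}For almost every drift the following hold.
\begin{enumerate}
\item[(a)] For $\vartheta>1$, $\bP_x(H_0\leq|x|^{2\vartheta})\to1-\vartheta^{-1/2}$ as $|x|\to\infty$.
\item[(b)] If $h\geq0$ is bounded, compactly supported and of integral one, then under $\bP_0$ the law of $g(t)^{-1}\int_0^th(X_u)\,du$ tends to the exponential law of mean one.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $t=|x|^{2\vartheta}$. The origin is good when $t$ is large. By Theorem \ref{Tllt} for the reversed process, for large $v$
\[
p_v(x,y)=\gamma_{vD(v)}(x)+O\big(g'(v)(\log v)^{-\alpha}\big)
\]
uniformly in $x\in\R^2$ and $y\in B_0$. The Gaussian term is always $O(|x|^{-2})$, and it equals $g'(v)(1+O(|x|^2/v))$ for $v\geq|x|^2$. Thus $U_u(x,0)=g(t)-g(|x|^2)+O(\delta g)$ for $t\leq u\leq2t$, and (\ref{renewal}) proves (a).

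By Theorem \ref{Tllt}, $R_\lambda h(x)/g(1/\lambda)\to1$ as $\lambda\downarrow0$, uniformly on compact sets. This is the hypothesis of the Darling--Kac theorem \cite{DK}. As $g$ is slowly varying and unbounded, its conclusion is (b).
\end{proof}

\section{Strong law for the visited area}
\label{Secslln}

We cut time into about $\sqrt{\log t}$ pieces. This number is large enough to give concentration with summable error probabilities. It is also small enough for the past of the path to cover only a vanishing part of each new piece.

\begin{theorem}
\label{Tslln}For almost every drift, $\bP_0$-almost surely,
\[
|S_t|=\frac{2\pi\sqrt{c_*}\,t}{\sqrt{\log t}}\big(1+O((\log t)^{-1/5})\big).
\]
In particular, for the curl of the Gaussian free field, $|S_t|\sim\sqrt\pi\,t/\sqrt{\log t}$ for every $r_0>0$ and $\nu\in(0,1]$.
\end{theorem}

\begin{proof}
Take $\alpha=1/4$, and fix a drift in the typical event of Proposition \ref{Parea} and (\ref{far}). Put $n=\lfloor\sqrt\ell\rfloor$, $s=t/n$ and $\tau=\tau(0,\sqrt t\,\ell^4)$. Let $\mathcal F_u$ be the filtration of the particle, and for $1\leq j\leq n$ define
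\[
Y_j=|S_{js\wedge\tau}|-|S_{(j-1)s\wedge\tau}|,\qquad\mu_j=\bE_0[Y_j\mid\mathcal F_{(j-1)s}],\qquad M=\sum_{j=1}^n(Y_j-\mu_j).
\]

\emph{The conditional means.} By (\ref{area1}) and the Markov property, we always have
\begin{equation}
\mu_j\leq(1+C\delta)s/g . \label{muup}
\end{equation}
Suppose that the path stays in $B(0,\rho_t)$ up to time $(j-1)s$ and that $|S_{(j-1)s}|\leq2t/g$. We apply (\ref{area2}) with $A=S_{(j-1)s}$, and use (\ref{area0}) to account for the stopping at $\tau$. This gives
\begin{equation}
\mu_j\geq\Big(1-C\delta-C\frac{n\log\ell}\ell\Big)\frac sg-1\geq(1-C\delta)\frac sg . \label{mulow}
\end{equation}

\emph{The martingale.} Fix $j$, and for $0\leq u\leq s$ let
\[
a_u=|S_{((j-1)s+u)\wedge\tau}|-|S_{(j-1)s\wedge\tau}| .
\]
This process is bounded, continuous and increasing, and $a_0=0$. By (\ref{area1}), at any stopping time the conditional expectation of its remaining increase is at most $2s/g$. For integers $p\geq2$ we have
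\[
a_s^p=p\int_0^s(a_s-a_u)\,d(a_u^{p-1}).
\]
Thus $\bE_0a_s^p\leq p(2s/g)\,\bE_0a_s^{p-1}$, which gives the classical energy inequality $\bE_0Y_j^p\leq p!\,(2s/g)^p$. By Burkholder's inequality,
\[
\|M\|_{L^p(\bP_0)}\leq C_p\sqrt n\,s/g\leq C_p\,\ell^{-1/4}\,t/g .
\]
Take $p=80$, and use Markov's inequality and (\ref{far}). With $\bP_0$-probability at least $1-C\ell^{-4}$,
\begin{equation}
|M|\leq\ell^{-1/5}t/g\qquad\text{and}\qquad\tau(0,\rho_t)>t . \label{event}
\end{equation}

\emph{Conclusion.} On the event (\ref{event}), $|S_t|=\pi r_0^2+M+\sum_j\mu_j$. By (\ref{muup}),
\[
|S_t|\leq(1+C\ell^{-1/5})t/g\leq2t/g .
\]
Therefore (\ref{mulow}) applies to every $j$, and $|S_t|\geq(1-C\ell^{-1/5})t/g$.

Along $t_i=\exp(\sqrt i)$ we have $\ell^{-4}=i^{-2}$. The Borel--Cantelli lemma, applied first to the drift and then to the particle, proves the theorem along this sequence. Monotonicity extends it to all $t$.
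\end{proof}

\section{Final remarks}
\label{Secfinal}

\begin{enumerate}
\item The sausage of the Brownian motion generated by $D\Delta$ has expected area asymptotic to $4\pi Dt/\log t$ \cite{Spitzer}. Theorem \ref{Tslln} gives $2\pi D(t)t/\log t$, so the invariance principle alone suggests the wrong constant. The reason is that returns to a disc occur on all time scales $t^\vartheta$, $0<\vartheta<1$, and on these scales the diffusivity is only $\sqrt\vartheta\,D(t)$. For the same reason, the limit in Corollary \ref{Chit}(a) differs from the Brownian value $1-\vartheta^{-1}$.

\item Gaussianity was used only in Section \ref{Secrem}. The term $D^{-1}Z_t$ found there is the first order perturbation of the heat kernel by the original drift, computed around the renormalized operator $D\Delta$ instead of $\nu\Delta$. We have not determined the deterministic correction $\theta_t-1$ beyond the stated bound.

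\item For self-similar stream matrices with a small positive Hurst exponent, an analogue of (iii) is proved in \cite{ABK2}. Its error does not tend to zero with the scale, and our results do not cover that case.
\end{enumerate}

\end{document}
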